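\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}

\begin{document}

\title{The Viterbo Transfer From a Single Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

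\begin{abstract}
Kragh proved that the Viterbo transfer of an exact Lagrangian embedding $j\colon L\to T^*N$ comes from a map of Thom spectra $(\Lambda N)^{-TN}\to(\Lambda L)^{-TL+\eta}$, where $\eta$ is the Maslov bundle. We give a short proof of this theorem. By iterating a single non-negative generating function we turn the transfer into an inclusion of sublevel sets. The source is then computed by convexity, and the target by an inequality expressing exactness together with a saddle point argument.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Throughout, $N$ and $L$ are closed manifolds of the same dimension, not necessarily orientable. We write $\pi\colon M=T^*N\to N$ for the projection and $\lambda=p\,dq$ for the Liouville form. We fix an embedding $j\colon L\to M$ with $j^*\lambda$ exact, and regard $L$ as a subset of $M$. Free loop spaces are denoted by $\Lambda$.

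Viterbo \cite{V1} associated to $j$ a map $H^*(\Lambda L)\to H^*(\Lambda N)$ extending the ordinary transfer of $\pi j$, and used it to rule out exact embeddings. Kragh \cite{K1} lifted it to spectra. This lift led to the proof that $\pi j$ is a homotopy equivalence \cite{K2}. (A counterexample to the stronger nearby Lagrangian conjecture was recently announced in \cite{OAI}.) Floer theoretic descriptions of the source can be found in \cite{Ab,Bl,Co}, but we know of no proof of Kragh's theorem other than the original one. None of these results is used in the construction below.

To state the theorem, choose an isometric embedding $TN\subset N\times\R^k$ with complement $\nu$. Since $T_zM\cong T_{\pi(z)}N\otimes\C$, there is a Gauss map
\[
G\colon L\to\La(k)=\mathrm U(k)/\mathrm O(k),\qquad G(x)=T_xL\oplus\nu_{\pi(x)}\subset\C^k .
\]
Put $\La=\bigcup_k\La(k)$. As in \cite{K1}, the \emph{Maslov bundle} $\eta$ is classified by
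\begin{equation}\label{eq:eta}
\Lambda L\xrightarrow{\ \Lambda\overline G\ }\Lambda\La\simeq\La\times\Omega\La\longrightarrow\Omega\La\simeq\Z\times B\mathrm O ,
\end{equation}
where the bar is complex conjugation and the last equivalence is Bott periodicity. It is trivial over the constant loops, and its rank is the Maslov index.

\begin{Theorem}[Kragh]\label{thm}
There is a map of spectra $\Lambda j_!$ which realizes the Viterbo transfer and fits into a commutative square
\[
\xymatrix{
(\Lambda N)^{-TN}\ar[r]^-{\Lambda j_!}&(\Lambda L)^{-TL+\eta}\\
N^{-TN}\ar[u]\ar[r]^-{j_!}&L^{-TL}.\ar[u]}
\]
The vertical maps include the constant loops, and $j_!$ is the Pontryagin--Thom transfer of $\pi j$. The square of spectra, and the identifications of all corners except the upper right one with the stated Thom spectra, depend only on a contractible space of choices.
\end{Theorem}

\begin{Remark}
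Twisting by one copy fewer of $-TN$ in \eqref{eq:E} gives, with the same proof, the variant $\Sigma^\infty\Lambda N_+\to(\Lambda L)^{TN-TL+\eta}$.
\end{Remark}

\noindent\textbf{Outline of proof of Theorem 1:}
Given a function $h\ge0$ on $M$, consider
\[
S_r=\sum_{j\in\Z/r}\big(\ip{p_j,q_{j+1}-q_j}-h(q_j,p_j)\big)
\]
on a space $X_r$ of cyclic sequences in $M$. Neither inserting a point nor increasing $h$ increases $S_r$. So the pairs $(X_r,\{S_r<0\})$ assemble into a spectrum which is functorial in $h$ (Section~\ref{sec:spectra}). This one sequence replaces the two limits of \cite{K1}, over the number of points and over the Hamiltonian, and it needs no index pairs. The transfer compares a fiberwise convex function vanishing on a disc bundle with a function vanishing exactly on $L$. Convexity computes the source (Section~\ref{sec:source}), and Section~\ref{sec:compare} checks that the map is Viterbo's.

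Exactness gives a Liouville field vanishing on $L$, which rescales the discrete action up to an error controlled by its gradient (Section~\ref{sec:action}). Applied to a logarithmic flattening of $h$, this shows that every homotopy class of the target is eventually carried by slowly varying sequences near $L$ (Section~\ref{sec:loc}). There we add to $S_r$ a positive term measuring the distance to an auxiliary discrete loop $x$ in $L$. For fixed $x$ the sum has a single saddle point, non-degenerate uniformly in $r$, so we obtain a Thom space over the space of all $x$ (Section~\ref{sec:target}). Its bundle is computed in Section~\ref{sec:forms}. All of this happens in the polarization of $T^*N$, so the generalized approximations and the homotopy of polarizations in \cite{K1} are not needed.

\medskip
The discrete action goes back to Chaperon \cite{Ch}. Its use on $T^*N$, the pseudo-gradient and the truncation of the action are due to Viterbo \cite{V1}. From \cite{K1} we take the insertion map, the twisting by $TN$, the idea of localizing with a narrow action window, and the method of finding $\eta$ by Bott periodicity and Fourier modes. Limits of this kind, depending only on the zero set of a Hamiltonian, are familiar from microlocal projectors \cite{Chiu,KSZ}. Proposition~\ref{prop:poh} is a discrete Pohozaev identity, Section~\ref{sec:target} is a form of saddle point reduction \cite{AZ}, and Lemma~\ref{lem:gap} is related to the gap estimate for Wilson--Dirac operators (see \cite{Ku}).

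\section{The Discrete Action in Cotangent Bundles}\label{sec:action}

In this section we define the discrete action and estimate it. Exactness enters the paper only through Proposition~\ref{prop:poh}. The letters $C$ and $\kappa$ denote positive constants, large and small respectively. They may change from line to line, but never depend on the number of points. For sequences, $\|\cdot\|$ is the $\ell^2$-norm.

Fix a metric on $N$, identify $TN$ with $T^*N$, and give $M$ the Sasaki metric. We split its tangent vectors into horizontal and vertical parts, $\xi=\xi^q+i\xi^p$. Let $\Pi$ denote parallel transport along a shortest geodesic. For a small $\delta_0>0$, well below the convexity radius, put
\begin{gather*}
X_r=\{z=(q_j,p_j)_{j\in\Z/r}\in M^r\mid\dist(q_j,q_{j+1})<\delta_0\},\\
A(z)=\sum_j\ip{p_j,\ell_j},\qquad\ell_j=\exp_{q_j}^{-1}(q_{j+1}).
\end{gather*}
The derivatives of $\exp_q^{-1}(q')$ in $q'$ and $q$ are $\Pi$ and $-1$, up to errors quadratic in the distance. Hence
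\begin{equation}\label{eq:grad}
\nabla_{p_j}A=\ell_j,\qquad\nabla_{q_j}A=\Pi p_{j-1}-p_j+O\big(|p_{j-1}||\ell_{j-1}|^2+|p_j||\ell_j|^2\big).
\end{equation}
We write $\nabla_jA$ for the gradient in $z_j$, and $(\Delta z)_j=\dist(z_j,z_{j+1})$.

\begin{Lemma}\label{lem:step}
We have $(\Delta z)_j\le C\big(1+\min(|p_j|,|p_{j+1}|)\big)\big(|\nabla_jA|+|\nabla_{j+1}A|\big)$.
\end{Lemma}

\begin{proof}
Put $D=|\Pi p_j-p_{j+1}|$, so that $(\Delta z)_j\le|\ell_j|+D$. By \eqref{eq:grad}, $|\ell_j|\le|\nabla_jA|$ for all $j$, and
\[
D\le|\nabla_{j+1}A|+C\big(\min(|p_j|,|p_{j+1}|)+D\big)\big(|\ell_j|^2+|\ell_{j+1}|^2\big).
\]
Since $\delta_0$ is small, the $D$ on the right is absorbed.
\end{proof}

By Weinstein's theorem \cite{MS}, a tube around $L$ is symplectomorphic to a neighborhood of the zero section in $T^*L$, with fibers tangent along $L$ to any prescribed Lagrangian complement of $TL$. We use the complement $TL^\perp=iTL$, and call the projection $\pi_L$. On the tube $\lambda-\lambda_L$ is closed, and on $L$ it is exact. So near $L$ it equals $df$ for some compactly supported $f$ on $M$. Define $Y$ by $i_Yd\lambda=\lambda-df$. Near $L$ this is the radial field of $T^*L$, and outside a compact set it is $p\,\partial_p$. It acts diagonally on $X_r$.

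\begin{Proposition}\label{prop:poh}
On $X_r$ we have $|Y(A)-A|\le C\|\nabla A\|^2$.
\end{Proposition}

\begin{proof}
Since $A$ is linear in $p$, we must bound $Y'(A)$, where $Y'=p\,\partial_p-Y$. This field is supported in the support of $f$, and $\mathcal L_{Y'}\lambda=d\psi$ for $\psi=f+\lambda(Y')$.

The function $a(z,z')=\ip{p,\exp_q^{-1}q'}$ vanishes on the diagonal, where its differential in $z'$ is $\lambda$. Its derivative $b$ along $(Y',Y')$ therefore also vanishes on the diagonal, with differential $d\psi$ in $z'$. So
\[
b'(z,z')=b(z,z')-\psi(z')+\psi(z)
\]
vanishes to second order there. Moreover $b'$ grows at most linearly, and it is zero unless $z$ or $z'$ lies in the support of $f$. Thus $|b'|\le C\dist(z,z')^2$. The $\psi$-terms telescope, so $Y'(A)=\sum_jb'(z_j,z_{j+1})$. In each non-zero term $\min(|p_j|,|p_{j+1}|)$ is bounded, and Lemma~\ref{lem:step} finishes the proof.
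\end{proof}

\subsection{The Pseudo-Gradient}
Let $S=A-\sum_jh_j(z_j)$ with $|\nabla h_j|\le\delta_0/4$. Let $\chi(q)\in[0,1]$ be a smooth function which is $1$ when all $|\ell_j|\le\delta_0/2$ and $0$ when some $|\ell_j|\ge3\delta_0/4$. Multiply the horizontal part of $\nabla S$ by $\chi$ and call the result $\Xi$. Its vertical part is bounded, so its flow is complete. By \eqref{eq:grad},
\begin{equation}\label{eq:pseudo}
\Xi(S)\ge\|\Xi\|^2,\qquad\text{and}\qquad\Xi=\nabla S\ \text{ wherever }\|\Xi\|<\delta_0/4 .
\end{equation}

\subsection{Inserting a Point}
Let $T\to X_r$ be the vector bundle with fiber $T_{q_1}N$, and define
\[
\sigma\colon T\to X_{r+1},\qquad\sigma(z,v)=(z_1,\dots,z_r,(q_1,v)).
\]
Then $A(\sigma(z,v))=A(z)$. We will also need to move the new point. For small $w\in T_{q_1}N$, Taylor's formula gives a smooth $\theta=\theta(z_r,q_1,w)\in T_{q_1}N$, equal to $p_r$ when $q_r=q_1$, such that
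\[
\ip{p_r,\exp_{q_r}^{-1}(\exp_{q_1}w)-\ell_r}=\ip{\theta,w}.
\]
Let $\Psi(z,w,v)$ be $z$ followed by the point $(\exp_{q_1}w,\Pi(\theta+v))$. This defines coordinates near the image $\{w=0\}$ of $\sigma$, and in them
\begin{equation}\label{eq:insert}
A(\Psi(z,w,v))=A(z)-\ip{v,w}.
\end{equation}

\section{The Spectra and the Transfer Map}\label{sec:spectra}

In this section we construct the square of spectra in Theorem~\ref{thm}. For a pair $(U,U')$ and a virtual bundle $\xi$ on $U$, let $(U,U')^\xi$ be the homotopy cofiber of the map of Thom spectra $U'^{\,\xi}\to U^\xi$. We abbreviate $(U,U\cap\{S<c\})$ to $(U,S<c)$.

For a proper continuous function $h\colon M\to[0,\infty)$, put
\begin{equation}\label{eq:E}
S_r=A-\sum_jh(z_j),\qquad E_r(h)=(X_r,S_r<0)^{-(r+1)T}.
\end{equation}
We have $S_{r+1}(\sigma(z,v))=S_r(z)-h(q_1,v)$. This is at most $S_r(z)$, and it is negative outside a disc bundle in $T$ whose radius is a large enough function of $z$. As $\sigma$ preserves $q_1$, it induces structure maps $E_r(h)\to E_{r+1}(h)$. Define
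\[
E(h)=\hocolim_rE_r(h).
\]
If $h\le h'$, the identity of $X_r$ induces maps $E_r(h)\to E_r(h')$. They commute with the structure maps when we use the same discs for both functions.

\begin{Definition}
A smooth function $g\colon M\to[0,\infty)$ is \emph{admissible} if its zero set is $L$, its Hessian is non-degenerate normal to $L$, and $g=|p|$ on $\{|p|\ge R\}$ for some $R>0$.
\end{Definition}

Fix such $g$ and $R$, and a small $\eps>0$. Here small means below a bound which depends only on the metric, $\delta_0$ and $g$, and is uniform on compact families of these. From now on
\[
h=\eps g,\qquad h_N=\eps\max(|p|-R,0)\le h,
\]
and $S_r$ is formed with $h$ unless we say otherwise. Put $Z_r=E_r(h_N)$ and $W_r=E_r(h)$. The transfer is the map
\[
\Lambda j_!\colon Z=E(h_N)\longrightarrow E(h)=W .
\]

\begin{Proposition}\label{prop:one}
The map $Z_1\to W_1$ is the transfer $j_!\colon N^{-TN}\to L^{-TL}$.
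\end{Proposition}

\begin{proof}
Since $X_1=M$ and $A=0$ there, the map is the twist by $-2TN$ of
\[
(M,|p|>R)\longrightarrow(M,M\setminus L).
\]
This is the Pontryagin--Thom collapse $N^{TN}\to L^{TL^\perp}$ for the lift $j$ of $\pi j$ to the vector bundle $M$. Finally $TL\oplus TL^\perp=TN\otimes\C=2TN$.
\end{proof}

\section{The Homotopy Type of the Source}\label{sec:source}

In this section we prove the following.

\begin{Proposition}\label{prop:source}
There is a canonical equivalence $Z\simeq(\Lambda N)^{-TN}$, under which $Z_1\to Z$ is the inclusion of constant loops.
\end{Proposition}

We first recall the broken geodesic models \cite[\S16]{Mi}. Let $Q$ be a closed Riemannian manifold and $\delta$ small. The space of $x\in Q^r$ with $\|\Delta x\|<\delta$ is a deformation retract of the space of loops with $\int|\dot\gamma|^2<r\delta^2$. Likewise, the space with $\max_j(\Delta x)_j<\delta$ is a deformation retract of the space of loops of speed less than $r\delta$. Repeating $x_1$ at the end of the sequence only reparametrizes the loop. So in both cases the homotopy colimit over $r$ is $\Lambda Q$, with $x_1$ as base point.

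\begin{proof}[Proof of Proposition~\ref{prop:source}]
Form $S_r$ with $h_N$, fix $b\ge0$, and put $\cC=\{S_r\ge-b\}$. Only $b=0$ is needed here. Let $X_r^\eps\subset X_r$ be the open set where all $|\ell_j|<\eps$. We claim that the inclusions
\begin{equation}\label{eq:zigzag}
(X_r,X_r\setminus\cC)\longleftarrow(X_r^\eps,X_r^\eps\setminus\cC)\longrightarrow(X_r^\eps,p\ne0)
\end{equation}
induce equivalences of Thom spectra.

For fixed $q$ the function $S_r$ is concave in $p$. So the fiber $\cC_q$ is closed and convex, and it contains $0$. It contains no line, because $S_r(q,p)+S_r(q,-p)\to-\infty$ as $p\to\infty$. If all $|\ell_j|<\eps$, then $\cC_q$ is bounded, locally uniformly in $q$, and radial expansion shows that the right map is an equivalence.

If some $|\ell_j|\ge\eps$, then $\cC_q$ contains a ray. It is then homeomorphic to a closed half-space, so $H^*_c(\cC_q)=0$. By the Leray spectral sequence, $H_c^*(\cC\setminus X_r^\eps)=0$ for any local coefficients. For a closed subset $\cC$ of an oriented $n$-manifold $X$ there is a duality $H_*(X,X\setminus\cC)\cong H_c^{n-*}(\cC)$, natural for open inclusions \cite[V.9]{Br}. Hence the left map is a homology isomorphism. The Thom spectra are bounded below, so it is an equivalence.

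The last pair in \eqref{eq:zigzag} is the Thom pair of $\bigoplus_jT_{q_j}N$ over the space of $q$ with all $|\ell_j|<\eps$. For $j\ge2$, identify $T_{q_j}N$ with $T$ by transport along $q_j,\dots,q_r,q_1$. The twisted spectrum is then the Thom spectrum of $rT-(r+1)T=-T$. The maps \eqref{eq:zigzag} and these identifications commute with $\sigma$, which covers the repetition of $q_1$. Now take the colimit.
\end{proof}

\section{Comparison With Viterbo's Construction}\label{sec:compare}

In this section we check that $\Lambda j_!$ is the Viterbo transfer. The later sections do not depend on it.

We recall the definition (see \cite{V1}, and also \cite[\S3]{V2} and \cite[\S1]{K1}). Take a Hamiltonian $H\ge0$ which vanishes on $L$ and is linear at infinity, with a slope that is not the length of a closed geodesic. Cut its flow into $r$ pieces close to the identity and add their generating functions. The result is a function on $X_r$ whose critical points are the $1$-periodic orbits and whose critical values are their actions. There is a quotient map from the total Conley index to the index of the orbits of non-negative action. Adding a piece changes both indices by a Thom construction, and increasing $H$ gives continuation maps by inclusion of sublevel sets. The transfer is the limit of the quotient maps over $H$, read in cohomology through Thom isomorphisms. (Cutting at a negative level, as in \cite{K1}, is the customary variant in which $L$ is thickened to a disc bundle.)

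The limit may be taken along any cofinal family, and the multiples of an admissible function form one.

\begin{Proposition}\label{prop:compare}
Let $H$ be admissible. For almost every small $\eps$ one can choose $g$ so that $Z_r\to W_r$ is Viterbo's quotient map for $r\eps H$, twisted by $-(r+1)T$, and the structure maps are the continuation maps.
\end{Proposition}

\begin{proof}
Let $(q',p')$ be the image of $(q,p^0)$ under the time $\eps$ flow of $H$. The action $I$ of this trajectory satisfies $dI=p'dq'-p^0dq$. Define $p\in T_qN$ by $\partial_{q'}\ip{p,\exp_q^{-1}q'}=p'$. The map $(q,p^0)\mapsto(q,p)$ is the identity for $\eps=0$, on $L$, and by Gauss's lemma on $\{|p^0|\ge R\}$. So it is a diffeomorphism for small $\eps$, and we may put
\[
h(q,p)=\ip{p,\exp_q^{-1}q'}-I .
\]
Differentiation shows that $\ip{p,\exp_q^{-1}\tilde q}-h(q,p)$ is critical in $p$ exactly when $\tilde q=q'$. There its value is $I$, and its derivatives in $q$ and $\tilde q$ are $-p^0$ and $p'$. Thus it generates the time $\eps$ flow, and $S_r$ is the generating function for $r\eps H$.

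We have $h=\eps g_\eps$, with $g_\eps$ smooth in $\eps$ and $g_0=H$. Also $g_\eps=|p|$ for $|p|\ge R$, and $g_\eps$ and $dg_\eps$ vanish on $L$. So for small $\eps$ the $g_\eps$ form a compact family of admissible functions, and we may take $g=g_\eps$.

The lengths of closed geodesics form a null set, so for almost every $\eps$ no $r\eps$ is such a length. Then $S_r$ satisfies the Palais--Smale condition. Indeed, if $\nabla S_r\to0$ along a sequence with $p\to\infty$, the $|p_j|$ are comparable by Lemma~\ref{lem:step}. Rescaling $p$ gives in the limit a critical point of $A-\eps\sum|p_j|$, that is, a closed geodesic of length $r\eps$. By \eqref{eq:pseudo}, the Conley index above a regular value $-b$ is therefore the pair $(X_r,S_r<-b)$.

Letting $b\searrow0$ gives $W_r$, and large $b$ gives the total index. Since $h-C\le h_N\le h$, the pairs $(X_r,S_r<-b)$ for $h$ and for $h_N$ are interleaved as $b\to\infty$. By \eqref{eq:zigzag} those for $h_N$ all give $Z_r$. So $Z_r\to W_r$ is the quotient map.

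Finally, by \eqref{eq:insert}, adding a piece with Hamiltonian zero adds the non-degenerate form $-\ip{v,w}$, and $\sigma$ is the associated Thom map. Raising the Hamiltonian of this piece to $\eps H$ enlarges the sublevel sets. The composite is our structure map.
\end{proof}

\section{Localization}\label{sec:loc}

In this section we show that $W$ only sees slowly varying sequences near $L$. For pairs in $X_r$ put $\cH(U,U')=\pi_*(U,U')^{-(r+1)T}$. This is a homology theory, and each class is carried by a compact pair. Put
\[
u=\min(1,\dist(\cdot,L)),\qquad u_j=u(z_j),\qquad U_r(\delta)=\{z\in X_r\mid\|u\|+\|\Delta z\|<\delta\}.
\]

\begin{Proposition}\label{prop:loc}
Let $c,\delta>0$ and $r\ge1$. For large $m$:
\begin{itemize}
\item[(a)] the map $\cH(X_r,S_r<c)\to\cH(X_{r+m},S_{r+m}<c)$ is zero;
\item[(b)] the image of $\cH(X_r,S_r<0)$ in $\cH(X_{r+m},S_{r+m}<0)$ comes from $\cH(U_{r+m}(\delta),S_{r+m}<0)$.
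\end{itemize}
\end{Proposition}

In this section $C$ is independent of $\eps$, $c$ and $m$. Checking near $L$ and at infinity, we see that
\[
g\ge u^2/C,\qquad|\nabla g|\le Cu,\qquad|Y(g)|\le Cg,\qquad|Y(g)-g|\le Cu^2 .
\]
For $\rho>0$ let $h'=\frac\rho2\log(1+h/\rho)$. This function is proper, and
\begin{equation}\label{eq:hprime}
0\le h'\le h/2,\qquad|Y(h')|\le C\rho,\qquad|\nabla h'|\le C\min(\eps u,\rho/u).
\end{equation}
On $X_{r+m}$ put $S'=A-\sum_jh_j(z_j)$, where $h_j=h$ for $j\le r$ and $h_j=h'$ for $j>r$. Then $S_{r+m}\le S'$, and both maps in the proposition factor through the corresponding pair for $S'$.

By \eqref{eq:hprime} we have $|\nabla h'|^2\le C\rho$, so Proposition~\ref{prop:poh} gives
\begin{equation}\label{eq:virial}
S'\le Y(S')+C\|\nabla S'\|^2+C\sum_{j\le r}u_j^2+C_1m\rho-\sum_{j>r}h'(z_j)
\end{equation}
for some constant $C_1$. We set $\rho=c/(2C_1m)$. Either $u_j=u_{j+1}=1$, or one of the two points is within distance $1$ of $L$. So Lemma~\ref{lem:step} gives
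\begin{equation}\label{eq:ustep}
|u_{j+1}-u_j|\le C\big(\|\nabla S'\|+|\nabla h_j(z_j)|+|\nabla h_{j+1}(z_{j+1})|\big).
\end{equation}
As $|\nabla h_j|\le C\eps u$ and $\eps$ is small, it follows that
\begin{equation}\label{eq:double}
u_j\le2u_{j+1}+C\|\nabla S'\|.
\end{equation}
Let $\Xi$ be the pseudo-gradient of $S'$.

\begin{Lemma}\label{lem:down}
For large $m$, every trajectory of $-\Xi$ enters $\{S'<c\}$.
\end{Lemma}

\begin{proof}
If one does not, then $\int_0^\infty\|\Xi\|^2dt<\infty$ along it. Hence $\|p(t)\|=O(\sqrt t)$ and $\liminf t\|\Xi\|^2=0$. So $(1+\|p\|)\|\Xi\|\to0$ along a sequence of times. By \eqref{eq:pseudo}, $\nabla S'$ and $Y(S')$ tend to zero along this sequence. Pass to a subsequence on which each $u_j\in[0,1]$ converges, and let $u_j$ now denote the limit. Then \eqref{eq:virial} gives
\begin{equation}\label{eq:limit}
\frac c2+\sum_{j>r}\frac\rho2\log\Big(1+\frac{\eps u_j^2}{C\rho}\Big)\le C\sum_{j\le r}u_j^2\le Cr .
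\end{equation}
By \eqref{eq:double} we have $u_{j+1}\ge u_j/2$. With \eqref{eq:limit} this shows that $u_{r+1}\ge u_*$ for some $u_*>0$ independent of $m$.

For $r<j<r+m$, \eqref{eq:ustep} and \eqref{eq:hprime} give $u_j-u_{j+1}\le C\rho/u_j$, and so $u_{j+1}^2\ge u_j^2-C\rho$. Since $m\rho$ is constant, $u_j\ge u_*/2$ for a fraction of the $m$ indices $j>r$ which is bounded below independently of $m$. The left side of \eqref{eq:limit} therefore grows at least like a positive multiple of $\log m$. This is a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
The flow of $-\Xi$ preserves sublevel sets of $S'$, and by the lemma it carries any compact set into $\{S'<c\}$. So $\cH(X_{r+m},S'<c)=0$, which proves (a).

For (b) we may take $c$ as small as we like, depending on $r$ and $\delta$. Flow a compact pair into $\{S'<c\}$, and then for one more unit of time. Let $z$ be a point of the result with $S_{r+m}(z)\ge0$. By excision it suffices to show that $z\in U_{r+m}(\delta)$.

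During the last unit of time $0\le S'<c$, so $\int\|\Xi\|^2dt<c$. Hence $z$ is within $\sqrt c$ of a point $z^*$ with $\|\nabla S'(z^*)\|<\sqrt c$. Also
\[
\tfrac12\sum_{j>r}h(z_j)\le S'(z)-S_{r+m}(z)<c .
\]
So $\sum_{j>r}u_j^2\le Cc/\eps$ at $z$, and hence at $z^*$. By \eqref{eq:double}, $\|u\|\le C'\sqrt c$ at $z^*$, where $C'$ depends on $r$ and $\eps$ but not on $m$ or $c$. For small $c$, Lemma~\ref{lem:step} then gives
\[
\|\Delta z^*\|\le C\|\nabla A(z^*)\|\le C(\sqrt c+\|u\|).
\]
The function $\|u\|+\|\Delta z\|$ is $3$-Lipschitz, so it is less than $\delta$ at $z$ when $c$ is small.
\end{proof}

\section{Quadratic Forms Associated With Loops of Lagrangians}\label{sec:forms}

In this section we do the linear algebra needed for the target. On $(\C^k)^r$ put $\Delta_j\xi=\xi_{j+1}-\xi_j$ and
\[
\cA(\xi)=\sum_j\ip{\xi_j^p,\Delta_j\xi^q}=\tfrac12\ip{D\xi,\xi}.
\]
Here $(D\xi)_j=-\Delta_{j-1}\xi^p+i\Delta_j\xi^q$, so $\|D\xi\|=\|\Delta\xi\|$. Let $\Gamma_j\in\La(k)$ be Lagrangians, and let $\tau_j$ be the orthogonal reflection fixing $\Gamma_j$. Let $Q_j$ be symmetric operators commuting with $\tau_j$ such that the spectrum of $\tau_jQ_j$ lies in $[1/\mu,\mu]$. The Hessian of $\cA+\eps\sum_j\ip{Q_j\xi_j,\xi_j}$ is $B=D+2\eps Q$.

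\begin{Lemma}\label{lem:gap}
Suppose that $\eps$ is small in terms of $\mu$, and that $|\tau_{j+1}-\tau_j|\le\delta$ for all $j$, with $\delta$ small in terms of $\eps$ and $\mu$. Then $\|B\xi\|\ge\frac\eps{3\mu}\|\xi\|$. For $r\ge2$ this remains true if $Q_r$ is multiplied by any $t\in[0,1]$. The bounds depend on neither $r$ nor $k$.
\end{Lemma}

\begin{proof}
Let $\Omega(a,b)=\ip{a^p,b^q}-\ip{a^q,b^p}$. Since $\tau_j$ is an anti-symplectic involution, the form $\Omega_j(a,b)=\Omega(\tau_ja,b)$ is symmetric. We have
\begin{align*}
\ip{D\xi,\tau\xi}&=\sum_j\Omega_j(\xi_j,\Delta_j\xi)-\sum_j\ip{\Delta_j(\tau\xi)^q,\Delta_j\xi^p},\\
2\Omega_j(\xi_j,\Delta_j\xi)&=\Omega_j(\xi_{j+1},\xi_{j+1})-\Omega_j(\xi_j,\xi_j)-\Omega_j(\Delta_j\xi,\Delta_j\xi).
\end{align*}
Summation by parts gives $|\ip{D\xi,\tau\xi}|\le2\|\Delta\xi\|^2+3\delta\|\xi\|^2$. For $r\ge2$ we also have $\|\xi\|^2\le3\sum_{j<r}|\xi_j|^2+2\|\Delta\xi\|^2$. So in all cases
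\[
\ip{B\xi,\tau\xi}\ge\Big(\frac{2\eps}{3\mu}-3\delta\Big)\|\xi\|^2-3\|\Delta\xi\|^2 .
\]
If $\|\xi\|=1$ and $\|B\xi\|<\eps/3\mu$, then $\|\Delta\xi\|=\|D\xi\|\le3\mu\eps$. Hence $\eps/3\mu\le3\delta+27\mu^2\eps^2$, which is false for small $\eps$ and $\delta$.
\end{proof}

Let $V(\Gamma_1,\dots,\Gamma_r)$ be the negative eigenspace of $B$ for $Q_j=\tau_j$. By the lemma these spaces form a vector bundle, and by linear interpolation any other allowed $Q$ gives an isomorphic bundle. Let $\Gamma$ be a family of loops in $\La(k)$ parametrized by a finite complex. For large $r$ put $\Gamma_j=\Gamma((j-1)/r)$ and
\[
\beta(\Gamma)=V(\Gamma_1,\dots,\Gamma_r)-V(\Gamma_1,\dots,\Gamma_1).
\]

\begin{Proposition}\label{prop:bott}
For large $r$, the virtual bundle $\beta(\Gamma)$ is classified by the image of $\overline\Gamma$ under the map $\Lambda\La\to\Z\times B\mathrm O$ in \eqref{eq:eta}.
\end{Proposition}

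\begin{proof}
The class $\beta$ is additive under direct sums and zero on constant loops. It is unchanged by any given homotopy once $r$ is large. Direct sum gives the equivalence $\La\times\Omega\La\simeq\Lambda\La$. So by Bott periodicity in its geodesic form \cite[\S24]{Mi}, after adding constant summands $\Gamma$ is homotopic to a family
\[
t\longmapsto\Gamma_0\oplus e^{i\pi t}D_+\oplus e^{-i\pi t}D_-\oplus D_0 .
\]
Here $\Gamma_0$ is independent of $t$, and $D_+\oplus D_-\oplus D_0$ is an orthogonal splitting of a trivial real bundle. The class of $\Gamma$ in $\Z\times B\mathrm O$ is $D_+-D_-$, so that of $\overline\Gamma$ is $D_--D_+$.

On the summand $e^{\pm i\pi t}D_\pm$, our form is the tensor product of the inner product of $D_\pm$ with the form of the loop $e^{\pm i\pi t}\R$. Hence $\beta(\Gamma)=n_+D_++n_-D_-$ for some integers $n_\pm$. The sum of these two loops of lines is null-homotopic, so $n_++n_-=0$. The form of the constant loop $\R$ is positive on real sequences and negative on imaginary ones, so it has index $r$. It remains to show that the index for $e^{i\pi t}\R$ is $r-1$.

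After a cyclic shift, $\Gamma_j=e^{i\pi j/r}\R$. Write $\xi_j=\sum_{n\in\Z/r}c_n\omega^{nj}$ with $\omega=e^{2\pi i/r}$. The form is $\cA+\eps\mathcal Q$, where
\begin{align*}
\cA&=-\frac r2\sum_n\sin(2\pi n/r)|c_n|^2-\frac r4\operatorname{Im}\sum_n|\omega^n-1|^2c_nc_{-n},\\
\mathcal Q&=r\operatorname{Re}\sum_nc_nc_{1-n}.
\end{align*}
Let $m=\lfloor r/4\rfloor$. The span of the modes $m<n<r-m$ is preserved by $D$, whose eigenvalues there have modulus at least $\sqrt2$. Conjugation preserves this span and reverses the sign of $\cA$. So its positive and negative subspaces $H_\pm$ both have real dimension $r-2m-1$. Put
\[
P_-=H_-\oplus\{\text{modes }1\le n\le m\},\qquad P_+=H_+\oplus\{\text{modes }-m\le n\le0\}.
\]
These have dimensions $r-1$ and $r+1$. The form $\cA$ is negative definite on $P_-$ and non-negative on $P_+$. On either space $\mathcal Q$ involves only the modes $m\le n\le r-m$, because it pairs $n$ with $1-n$. On those modes $|\cA|\ge\frac14\|\cdot\|^2$ within $P_\pm$. Thus $|\mathcal Q|\le4|\cA|$ on $P_\pm$, and for $\eps<\frac14$ the index is $r-1$.
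\end{proof}

\section{The Homotopy Type of the Target}\label{sec:target}

In this section we prove the following proposition and then Theorem~\ref{thm}.

\begin{Proposition}\label{prop:target}
There is an equivalence $W\simeq(\Lambda L)^{-TL+\eta}$, under which $W_1\to W$ is the inclusion of constant loops.
\end{Proposition}

From now on constants may depend on $\eps$. Put $\Lambda_r(\delta)=\{x\in L^r\mid\|\Delta x\|<\delta\}$. Here we measure distances in $L$, which changes them by a bounded factor.

For $x\in L$ and small $\xi=\xi'+\xi''\in T_xL\oplus T_xL^\perp$, regard $\xi''$ as a covector on $L$. Let $e_x(\xi)$ be the point of the tube obtained by transporting it along the geodesic of $L$ with initial velocity $\xi'$. The chart $e_x$ has derivative $1$ at the origin, and in it $Y=\xi''\partial_{\xi''}$. We use these charts componentwise, and for $x\in\Lambda_r(\delta)$ define
\[
F(x,\xi)=F_x(\xi)=S_r(e_x\xi)+\eps\|\xi'\|^2 .
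\]
Each term of $F_x$ depends on at most two consecutive $\xi_j$ and has uniformly bounded derivatives. So the Hessian of $F_x$ is bounded and Lipschitz in operator norm, uniformly in $r$. Since $h$, $dh$ and $Y$ vanish on $L$, \eqref{eq:grad} and Proposition~\ref{prop:poh} give
\begin{equation}\label{eq:taylor}
\|\nabla F_x(0)\|\le C\|\Delta x\|,\qquad|F_x(0)|\le C\|\Delta x\|^2 .
\end{equation}
The same statements hold for $S_r\circ e_x$. Let $B_x$ be the Hessian of $F_x$ at $0$.

\subsection{The Saddle Point}

\begin{Lemma}\label{lem:hess}
For small $\delta$ we have $\|B_x\xi\|\ge\kappa\|\xi\|$ on $\Lambda_r(\delta)$. For $r\ge2$ this persists if the term $\eps|\xi_r'|^2-h(e_{x_r}\xi_r)$ is multiplied by $t\in[0,1]$. The negative eigenbundle $V_r$ of $B$ satisfies
\begin{equation}\label{eq:V}
V_r(x)\oplus\bigoplus_j\nu_{q_j}\cong V(G(x_1),\dots,G(x_r)),\qquad q_j=\pi(x_j).
\end{equation}
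\end{Lemma}

\begin{proof}
Embed $T_xX_r=\bigoplus_jT_{q_j}N\otimes\C$ in $(\C^k)^r$. The Hessian of $A\circ e_x$ is block tridiagonal, and its $j$th block row is a smooth function of $(x_{j-1},x_j,x_{j+1})$. When these points coincide, \eqref{eq:grad} shows that it is the corresponding row of $D$. So up to $O(\delta)$ in operator norm, $B_x$ is the compression of $D+2\eps Q$ to $T_xX_r$, where
\[
\ip{Q_j\xi,\xi}=|\xi'|^2-\tfrac12\nabla^2g(\xi'',\xi'').
\]
Extend $Q_j$ by $1$ on $\nu_{q_j}$ and by $-1$ on $i\nu_{q_j}$. Then Lemma~\ref{lem:gap} applies with $\Gamma_j=G(x_j)$. Up to $O(\delta)$, the operator $D+2\eps Q$ is the direct sum of its compressions to $T_xX_r$ and to $\bigoplus_j\nu_{q_j}\otimes\C$. This gives the bound. The second compression is positive on real sequences and negative on imaginary ones, which gives \eqref{eq:V}.
\end{proof}

By the lemma, $\xi\mapsto\xi-B_x^{-1}\nabla F_x(\xi)$ is a contraction of a ball whose radius is independent of $r$, provided $\delta$ is small. So $F_x$ has a unique critical point $\zeta=\zeta(x)$ in this ball, and $\|\zeta\|\le C\|\Delta x\|$. Write
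\[
\xi=\zeta+\xi^-+\xi^+,
\]
with $\xi^\pm$ in the positive and negative eigenspaces of $B_x$.

\begin{Lemma}\label{lem:saddle}
When $\|\Delta x\|$ and $\|\xi\|$ are small, $F_x$ does not increase along the flow $(e^t\xi^-,e^{-t}\xi^+)$, and
\begin{equation}\label{eq:saddle}
\begin{split}
F&\ge\kappa\big(\|\Delta x\|^2+\|\xi^+\|^2\big)-C\|\xi^-\|^2,\\
F&\le C\big(\|\Delta x\|^2+\|\xi^+\|^2\big)-\kappa\|\xi^-\|^2 .
\end{split}
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:taylor}, Lemma~\ref{lem:hess} and Taylor's formula at $\zeta$, everything follows once we show $F_x(\zeta)\ge\kappa\|\Delta x\|^2$.

Let $z=e_x\zeta$, and let $C_0$ denote constants independent of $\eps$. Since $\zeta$ is critical, $\|\nabla A(z)\|\le C_0\eps\|\zeta\|$. Since also $Y(\|\xi'\|^2)=0$, we have $Y(A)=\sum_jY(h)(z_j)$ at $z$. Near $L$ we have $Y(g)-g\ge|\xi''|^2/C_0$. Proposition~\ref{prop:poh} therefore gives
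\[
F_x(\zeta)\ge\frac\eps{C_0}\|\zeta''\|^2+\eps\|\zeta'\|^2-C_0\eps^2\|\zeta\|^2\ge\kappa\|\zeta\|^2 .
\]
Finally $\|\Delta x\|\le C(\|\Delta z\|+\|\zeta\|)\le C\|\zeta\|$ by Lemma~\ref{lem:step}.
\end{proof}

Fix a large constant $K$, and then a small $\delta_1>0$. For $\delta\le\delta_1$ put
\[
\cN_r(\delta)=\{(x,\xi)\mid\|\Delta x\|<\delta,\ \|\xi^+\|\le\delta,\ \|\xi^-\|\le K\delta\}.
\]
By \eqref{eq:saddle}, the face $\|\xi^-\|=K\delta$ lies in $\{F<0\}$, which lies in $\{\xi^-\ne0\}$. The flow in Lemma~\ref{lem:saddle}, stopped at this face, deformation retracts both of the larger sets onto it. Hence the inclusions
\begin{equation}\label{eq:box}
(DV_r,SV_r)\longrightarrow(\cN_r(\delta),F<0)\longrightarrow(\cN_r(\delta),\xi^-\ne0)
\end{equation}
are equivalences. Here the first pair is $\{\xi^+=0\}$, the disc bundle of radius $K\delta$ over $\Lambda_r(\delta)$ with its boundary. Since $S_r(e_x\xi)\le F_x(\xi)$, the formula $\iota(x,\xi)=e_x\xi$ defines a map of pairs
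\[
\iota\colon(\cN_r(\delta),F<0)\longrightarrow(\{S_r<C\delta^2\},S_r<0).
\]
We pull $T$ back along $\iota$, and identify it with $T_{\pi(x_1)}N$ by parallel transport.

\subsection{Compatibility With the Structure Maps}

\begin{Lemma}\label{lem:compat}
There are isometries $V_r\oplus T\cong V_{r+1}$ over $\Lambda_r(\delta_1)$, covering $x\mapsto x'=(x_1,\dots,x_r,x_1)$, with the following property. For $\delta\le\delta_1$ the maps $\iota$ on the disc bundles commute with $\sigma$ up to homotopy, as maps to $(\{S_{r+1}<C\delta^2\},S_{r+1}<0)$.
\end{Lemma}

\begin{proof}
Call a linear bundle map $\phi\colon V\to T_xX_r$ \emph{negative} if $\|\phi\|\le C$ and the Hessian of $S_r\circ e_x$ at $0$ is at most $-\kappa\|\xi\|^2$ on $\phi\xi$. Consider a map of the form $\xi\mapsto e_x(\phi\xi+O(\delta))$ on the disc bundle of radius $K\delta$. By \eqref{eq:taylor} and Taylor's formula it satisfies $S_r\le C\delta^2-\kappa\|\xi\|^2$, with constants independent of $K$ once $\delta$ is small in terms of $K$. For large $K$ it is thus a map of pairs, whose homotopy class depends only on the class of $\phi$ among negative maps. The map $\iota$ has this form, with $\phi$ the inclusion of $V_r$.

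Up to a translation of $v$ we have $\sigma(z,v)=\Psi(z,0,v)$. Let $w(v)$ be the radial retraction of $v$ to the ball of radius $\delta_0/4$. By \eqref{eq:insert}, $\Psi(z,tw(v),v)$ is a homotopy of maps of pairs which does not raise $S_{r+1}$ above $S_r(z)$. At $t=1$ and $z=\iota(x,\xi^-)$ we get
\[
S_{r+1}\le C\delta^2-\kappa\|\xi^-\|^2-\ip{v,w(v)} .
\]
So we may restrict to the disc bundle of radius $K\delta$ in $V_r\oplus T$, where $w(v)=v$.

The coordinates $(\xi,w,v)\mapsto\Psi(e_x\xi,w,v)$ differ from $e_{x'}$ only in the last point. The change of coordinates and its inverse have uniformly bounded derivatives, and the origin moves by $O(\delta)$. Thus our map has the form $e_{x'}(\phi(\xi^-,v)+O(\delta))$, where $\phi$ is the inclusion $(\xi^-,v)\mapsto(\xi^-,v,v)$ followed by the derivative of the change of coordinates. It remains to deform $\phi$ through negative maps to an isometry onto $V_{r+1}$.

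Let $B^t$ be $B_{x'}$ with its last term multiplied by $t$ as in Lemma~\ref{lem:hess}, and let $V^t$ be its negative eigenbundle. Each $B^t$ dominates the Hessian of $S_{r+1}\circ e_{x'}$. By \eqref{eq:insert}, in the coordinates $(\xi,w,v)$ the form $B^0$ is, up to $O(\delta)$, the sum of $B_x$ and the Hessian of $-\ip{v,w}$. So $B^0$ is uniformly negative on the image of $\phi$, and this image has the same rank as $V^0$. Shrink the positive component of $\phi$ linearly to zero, to obtain an isomorphism onto $V^0$. Deform this to an isometry by polar decomposition. Then transport it isometrically along $V^t$ to $V^1=V_{r+1}$. All these maps are negative, with constants independent of $r$ and $K$.
\end{proof}

These isometries glue the virtual bundles $V_r-(r+1)T$ to a virtual bundle $\vartheta$ on $\hocolim_r\Lambda_r(\delta)\simeq\Lambda L$. The lemma then gives a map
\[
\iota\colon(\Lambda L)^\vartheta=\hocolim_r\Lambda_r(\delta)^{V_r-(r+1)T}\longrightarrow W .
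\]
For $r=1$ we have $\Lambda_1(\delta)=L$, $\zeta=0$ and $V_1=TL^\perp$. So on constant loops $\iota$ is the equivalence $L^{-TL}\simeq W_1$ of Proposition~\ref{prop:one}.

\subsection{The Equivalence}

\begin{Lemma}\label{lem:equiv}
For small $\delta$, the map $\iota\colon(\Lambda L)^\vartheta\to W$ is an equivalence.
\end{Lemma}

\begin{proof}
For $z$ with all points in the tube put $s(z)=(\pi_Lz,e_{\pi_Lz}^{-1}z)$. Then $\xi'=0$ on the image of $s$, so $\iota s$ is the identity and $F\circ s=S_r$.

\emph{Surjectivity on $\pi_*$.} There is $\delta'>0$, independent of $r$, with $s(U_r(\delta'))\subset\cN_r(\delta)$. So the inclusion of $(U_r(\delta'),S_r<0)$ in $(X_r,S_r<0)$ factors through $\iota$. Now use Proposition~\ref{prop:loc}(b) and \eqref{eq:box}.

\emph{Injectivity on $\pi_*$.} Let $O\subset X_r$ be the open set which $s$ maps into the interior of $\cN_r(\delta_1)$, and let $\Sigma\subset O$ be the set where $\xi^-=0$. By \eqref{eq:saddle}, $S_r\ge\kappa(\|\Delta x\|^2+\|\xi^+\|^2)$ on $\Sigma$. With this $\kappa$ put $c=\kappa\delta_1^2/4$ and $X^c=\{S_r<c\}$. Then $\Sigma$ misses $\{S_r<0\}$, and $\Sigma\cap\{S_r\le c\}$ is compact. So $\Sigma\cap X^c$ is closed in $X^c$, and excision gives a map
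\begin{multline*}
\cH(X^c,S_r<0)\longrightarrow\cH(X^c,X^c\setminus\Sigma)\cong\cH(X^c\cap O,(X^c\cap O)\setminus\Sigma)\\
\xrightarrow{\ s\ }\cH(\cN_r(\delta_1),\xi^-\ne0).
\end{multline*}

For small $\delta$, independent of $r$, we have $\iota(\cN_r(\delta))\subset X^c\cap O$. The composite of $\iota$ with the displayed map is then induced by $s\iota$. Move each $x_j$ along its geodesic to $\pi_L(z_j)$, keeping $z=e_x\xi$ fixed. This does not increase $F$, and it stays in $\cN_r(C\delta)\subset\cN_r(\delta_1)$. So $s\iota$ is homotopic, as a map of pairs, to the inclusion of $\cN_r(\delta)$ in $\cN_r(\delta_1)$. Hence a class which $\iota$ kills in $\cH(X^c,S_r<0)$ already dies over $\Lambda_r(\delta_1)$.

By Proposition~\ref{prop:loc}(a) and the exact sequence of a triple, the colimit of the groups $\cH(X^c,S_r<0)$ is $\pi_*W$. So by Lemma~\ref{lem:compat}, a class in the kernel of $\iota$ dies over $\Lambda_r(\delta_1)$ for some $r$. As $\Lambda_r(\delta)$ and $\Lambda_r(\delta_1)$ have the same homotopy colimit $\Lambda L$, the class is zero.
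\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:target}]
It remains to compare $\vartheta$ with $-TL+\eta$. Lemma~\ref{lem:compat} gives
\[
V_r(x_1,\dots,x_1)\cong TL^\perp\oplus(r-1)T=(r+1)T-TL .
\]
Hence $\vartheta+TL=V_r(x)-V_r(x_1,\dots,x_1)$ over $\Lambda_r(\delta)$. Transport along the loop identifies each $\nu_{q_j}$ with $\nu_{q_1}$, so by \eqref{eq:V} this difference is $\beta$ of the Gauss map. By Proposition~\ref{prop:bott}, $\vartheta\cong-TL+\eta$ over any finite complex mapping to $\Lambda L$.

This suffices. The space $\Lambda L$ has the homotopy type of a countable complex. A stable spherical fibration over a finite complex has finitely many homotopy classes of automorphisms, since the positive stable stems are finite. So the $\lim^1$ obstruction vanishes, and the spherical fibrations of $\vartheta$ and $-TL+\eta$ are equivalent. Over the constant loops both are identified with $-TL$. We make the equivalence respect these identifications by composing it with an automorphism pulled back along the evaluation $\Lambda L\to L$.
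\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The square formed by $Z_1$, $W_1$, $Z$ and $W$ commutes by construction. Propositions~\ref{prop:one}, \ref{prop:source} and~\ref{prop:target} identify it with the square in the theorem.

By Proposition~\ref{prop:compare} the top map is the limit of Viterbo's quotient maps. Our two identifications are given by bundles over the broken geodesic spaces. On cohomology they are therefore cup products with Thom classes, and such classes are unique up to orientation. So $\Lambda j_!$ realizes the Viterbo transfer.

The square depends on the metric, $R$, $g$, the numbers $\delta_0$ and $\eps$, and the radii of the discs in Section~\ref{sec:spectra}. Metrics form a convex set. Given the metric, $R$ ranges over an interval, and given both, $g$ ranges over a convex set. The remaining choices need only be small or large enough, uniformly on compact families. Hence any family of choices over a sphere extends over the disc.

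For a family over a disc $P$, perform the construction on the total spaces over $P$. This gives one square, to which the square of each member maps. All the arguments above apply with parameters, and identify its corners with Thom spectra over $P\times N$, $P\times L$, $P\times\Lambda N$ and $P\times\Lambda L$. So these maps are equivalences, and the square is a contractible choice. The identifications of $Z_1$, $W_1$ and $Z$ use only inclusions of pairs, tubular neighborhoods, parallel transport and geodesic interpolation. These are defined in families, so they are contractible choices as well.
\end{proof}

\end{document}
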